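\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\St}{\mathrm{St}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Matrices of Polylogarithmic Dimension Suffice for Black-Box PIT of Small Depth $+$-Regular Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study black-box polynomial identity testing (PIT) for non-commutative $+$-regular circuits. Such a circuit of size $s$ can compute a polynomial of degree $2^{\Omega(s)}$ with doubly exponentially many monomials. Bharadwaj and Raja proved that a non-zero polynomial computed in size $s$ and depth $d$ is not an identity for matrices of dimension $s^{O(d^2)}$. Work of Lakhani and Saxena gives dimension $s^{O(d)}$.

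We prove that dimension $(2\lfloor\log_2 s\rfloor+2)^{(d-1)/2}$ suffices, in every characteristic. At each constant depth this is an exponential improvement, and it is optimal up to a polynomial. Equivalently, constant depth $+$-regular circuits for identities of $N\times N$ matrices have size $2^{N^{\Omega(1)}}$, whatever their degree. At depth $3$ the dimension drops from $s$ to $2\lfloor\log_2 s\rfloor+1$, which is optimal up to a constant factor in characteristic $2$. The proof cuts a sum of long products at a minimal set of positions, and shows that every second cut doubles the rank of a coefficient matrix.

We also show that some restriction on the depth is necessary: $N\times N$ matrices have an identity computed by a $+$-regular circuit of size $O(N^4)$.
\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $X=\{x_1,\ldots,x_n\}$. The elements of the free algebra $\FX$ are the linear combinations of words over $X$, and words are multiplied by concatenation. The study of arithmetic computation in this algebra goes back to Hyafil \cite{Hya77} and Nisan \cite{Nis91}.

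\begin{definition}[Non-commutative circuits]
A \emph{non-commutative circuit} is a directed acyclic graph with one output gate. Its leaves are variables, and its other gates are sums of arbitrary fan-in or ordered products of fan-in two. Wires may carry scalars from $\F$. The \emph{size} is the number of gates. The \emph{syntactic degree} is $1$ at a leaf, adds at a product, and is the maximum over the inputs at a sum.
\end{definition}

In black-box PIT we must decide whether the polynomial $f$ computed by a circuit is zero, and we may only ask for the values of $f$ on matrices of our choice. The basic question is how large these matrices have to be. By the Amitsur--Levitzki theorem \cite{AL50}, a non-zero polynomial of degree less than $2N$ is not an identity for $N\times N$ matrices. Bogdanov and Wee \cite{BW05} derived from this a randomized test for circuits of polynomial degree. A circuit of size $s$, however, can have exponential degree.

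Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR19} showed that dimension logarithmic in the number of monomials suffices. To reach polynomials with doubly exponentially many monomials, they introduced $+$-regular circuits. They gave a deterministic white-box test for these circuits, and proved that dimension $s$ suffices at depth $3$. Bharadwaj and Raja \cite{BR24} extended the black-box result to every depth $d$, with dimension $s^{O(d^2)}$.

More recently, Lakhani and Saxena \cite{LS26} proved that dimension $O(\log^{\Delta}S)$ suffices for homogeneous circuits of constant depth $\Delta-1$ and size $S$. They need no regularity. However, they simulate a $+$-regular circuit of size $s$ in their model with $S=\exp(s)$, so for $+$-regular circuits their bound is $s^{O(d)}$. All these bounds for $+$-regular circuits are at least linear in $s$, even at depth $3$.

\subsection*{Our results}

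We use the model of \cite{AJMR19}, normalized as in \cite{BR24} so that it begins and ends with a layer of sums.

\begin{definition}[$+$-regular circuits]
A circuit is \emph{$+$-regular} if its sum gates can be partitioned into layers $\mathcal L_1,\ldots,\mathcal L_{d^+}$ with the following properties.
\begin{enumerate}
\item Every path from a leaf to the output meets each layer exactly once, in this order. The output is the only gate of $\mathcal L_{d^+}$.
\item The gates of $\mathcal L_j$, and all the gates that feed them, have the same syntactic degree $\ell_j$. Moreover $\ell_1=1$.
\end{enumerate}
The \emph{depth} of the circuit is $d=2d^+-1$.
\end{definition}

The subcircuit between two consecutive layers consists of products and can be arbitrarily deep. It is written $\Pi^*$ and counts as one level. Thus circuits of depth $3$ have the shape $\Sigma\Pi^*\Sigma$, and those of depth $5$ have the shape $\Sigma\Pi^*\Sigma\Pi^*\Sigma$.

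Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\F$ be any field. Let $f\in\FX$ be a non-zero polynomial of degree $D$, computed by a $+$-regular circuit of size $s$ and depth $d$. Put
\[
N=\bigl(2\lfloor\log_2 s\rfloor+2\bigr)^{(d-1)/2}.
\]
Then $f$ is not identically zero on $\M_N(\K)$, for every field $\K\supseteq\F$ with more than $D$ elements. For $d=3$ one can take $N=2\lfloor\log_2 s\rfloor+1$.
\end{theorem}

The table compares this with the earlier bounds.

\begin{center}
\begin{tabular}{c|c|c}
depth & earlier dimension & Theorem \ref{thm:main}\\ \hline
$3$ & $s$ \ \cite{AJMR19} & $2\lfloor\log_2 s\rfloor+1$\\
$5$ & $s^6$ \ \cite{BR24}, \quad $s^{O(1)}$ \ \cite{LS26} & $O(\log^2 s)$\\
$d$ & $s^{O(d^2)}$ \ \cite{BR24}, \quad $s^{O(d)}$ \ \cite{LS26} & $(2\lfloor\log_2 s\rfloor+2)^{(d-1)/2}$
\end{tabular}
\end{center}

The theorem gives a randomized test that makes one query of dimension $N$. It runs in polynomial time up to depth $O(\log s/\log\log s)$. Read in the other direction, the theorem is an exponential lower bound for matrix identities, where the earlier results gave polynomial ones.

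\begin{corollary}\label{cor:lower}
Let $d\ge3$. A $+$-regular circuit of depth $d$ that computes a non-zero identity of $N\times N$ matrices over an infinite field has size greater than $2^{\frac12N^{2/(d-1)}-1}$.
\end{corollary}

We prove a sharper statement, Theorem \ref{thm:refined}. It shows in particular that the dimension can be bounded in terms of the depth and the fan-in of the sum gates alone, with no dependence on the size, the degree or the number of variables.

Our second theorem shows how far Theorem \ref{thm:main} could be improved.

\begin{theorem}\label{thm:limits}
Let $N\ge2$. In each of the following cases there is a $+$-regular circuit that computes a non-zero polynomial vanishing on $\M_N(\F)$.
\begin{enumerate}
\item[(a)] Over any field, with depth $3$ and size $2^{O(N\log N)}$. In characteristic $2$ the size can be taken to be $2^{O(N)}$.
\item[(b)] Over any field, with depth $2N^2+1$ and size $O(N^4)$.
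\item[(c)] Over $\F=\F_q$, with depth $3$ and size $O(N^2\log q)$.
\end{enumerate}
\end{theorem}

By (a) and Theorem \ref{thm:main}, the least sufficient dimension is $(\log s)^{\Theta(1)}$ at every fixed depth $d\ge3$. At depth $3$ it is determined up to a factor $O(\log\log s)$, and in characteristic $2$ it is $\Theta(\log s)$. By (b), no polylogarithmic bound holds at unrestricted depth. By (c), a polylogarithmic bound requires a field of size $2^{s^{1-o(1)}}$.

\subsection{Outline of the Proofs: High-level Idea}

As in \cite{BR24,LS26}, we climb the circuit one layer at a time. Consider
\[
g=\sum_{i=1}^{r}\alpha_i\,Q_{i1}Q_{i2}\cdots Q_{ik}\ne0,
\]
where the number $k$ of factors may be exponential. Suppose that $m\times m$ matrices detect every non-zero linear combination of the factors in any one position. We show that matrices of dimension $O(m\log r)$ detect $g$.

\subsubsection{Step 1: Choosing a Minimal Set of Cuts}
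A set of $t$ cuts divides each product into $t+1$ stretches. We evaluate different stretches on independent generic $m\times m$ matrices and form the tensor product of the results. If we cut after every factor, the outcome is non-zero. We take a minimal set of cuts with this property. The resulting tensor is non-zero, but it vanishes whenever two adjacent stretches are multiplied together.

\subsubsection{Step 2: Bounding the Number of Cuts}
This is the main step. We write the tensor as a matrix, with the even stretches indexing the rows and the odd stretches indexing the columns. Its rank is at most $r$.

We realize generic matrices inside an algebra that has a basis of ordered monomials. In that algebra a sum of products can vanish only if two different leading terms cancel. These two terms give a block triangular submatrix, and so they double the rank. Repeating this for disjoint pairs of stretches gives $t\le2\log_2r$.

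\subsubsection{Step 3: Guessing the Cuts}
A substitution automaton with $t+1$ states guesses the cuts, and uses its own generic matrices in each state. Wrong guesses have the wrong degree in the variables of some state, so they cannot cancel the right one. This gives dimension $(t+1)m$.

\medskip
The automaton of Step 3 is a matrix version of the automata of \cite{AJMR19,BR24}, and such block triangular substitutions are classical \cite{Lew74}. Specializing generic matrices to twisted power series, in order to use leading monomials, is an idea of Amitsur \cite{Ami72}. Logarithmic bounds of a similar flavour occur in the isolation argument of \cite{AJMR19} for sparse polynomials and in the rank concentration method of \cite{ASS13}. The new ingredient is the rank argument of Step 2, in which neither the degree nor the number of monomials plays a role.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$. The space of homogeneous polynomials of degree $\ell$, including $0$, is denoted $\FX_\ell$. All tensor products are over $\F$.

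\subsection{Generic Matrices}\label{sec:generic}

Let $\Xi=(\Xi_1,\ldots,\Xi_n)$ be $m\times m$ matrices whose entries are distinct commuting indeterminates. Let
\[
\gamma_m:\FX\to\M_m(\F[\Xi]),\qquad \gamma_m(f)=f(\Xi),
\]
and let $T_m=\ker\gamma_m$. The following facts are immediate.
\begin{itemize}
\item An element of $T_m$ vanishes on $\M_m(R)$ for every commutative $\F$-algebra $R$.
\item If $\F$ is infinite, every polynomial that vanishes on $\M_m(\F)$ lies in $T_m$.
\item If $m\le m'$ then $T_{m'}\subseteq T_m$, as one sees by substituting block diagonal matrices.
\item Membership of a polynomial in $T_m$ does not change when $\F$ is extended.
\end{itemize}
By the last fact, we may pass to the algebraic closure when proving that $f\notin T_m$. \emph{In Sections \ref{sec:model} and \ref{sec:layer} we assume that $\F$ is algebraically closed.}

\subsection{Tensor Products and Flattenings}\label{sec:tensors}

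Let $w\in V_1\otimes\cdots\otimes V_k$ and $I\subseteq[k]$. Choose a basis of each $V_j$. Arrange the coordinates of $w$ in a matrix whose rows are indexed by the basis of $\bigotimes_{j\in I}V_j$ and whose columns are indexed by the basis of $\bigotimes_{j\notin I}V_j$. This matrix has finitely many non-zero entries. It is the \emph{flattening} of $w$ along $I$, and we denote its rank by $\rank_I(w)$.

Applying a linear map to the row space and another to the column space cannot increase this rank. If $w$ is a sum of $r$ pure tensors, then $\rank_I(w)\le r$ for every $I$.

A tensor product of injective linear maps is injective. Consequently, if two linear maps on a space $V$ have the same kernel, then so do their $k$-th tensor powers. Indeed, each power is the $k$-th power of the common quotient map followed by an injection.

\subsection{The Polynomial Identity Lemma}

\begin{lemma}[\cite{DL78,Zip79,Sch80}]\label{lem:pil}
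Let $p$ be a non-zero commutative polynomial of degree at most $D$ over a field $\K$, and let $H\subseteq\K$ be finite and non-empty. If the variables are given independent uniform values from $H$, then $p$ vanishes with probability at most $D/|H|$.
\end{lemma}

\section{A Monomial Model for Generic Matrices}\label{sec:model}

We need an algebra that has the same identities as $\M_m(\F)$ and in which leading terms behave well.

\begin{definition}[Ordered monomial algebra]
An $\F$-algebra $E$ is an \emph{ordered monomial algebra} if, for some $h$, it has a basis $(e_\alpha)_{\alpha\in\mathbb N^h}$ such that
\[
e_\alpha e_\beta=\kappa(\alpha,\beta)\,e_{\alpha+\beta},\qquad \kappa(\alpha,\beta)\in\F\setminus\{0\}.
\]
\end{definition}

We order $\mathbb N^h$ lexicographically. Then $\alpha<\alpha'$ implies $\alpha+\beta<\alpha'+\beta$.

\begin{lemma}[Monomial Model Lemma]\label{lem:model}
Suppose that $m\ne0$ in $\F$. There are an ordered monomial algebra $E$ and an algebra homomorphism $\pi:\FX\to E$ with $\ker\pi=T_m$.
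\end{lemma}

The algebra is generated by commuting indeterminates and two elements $u,v$ with $vu=\omega uv$, where $\omega$ is a primitive $m$-th root of unity. The proof is in Appendix \ref{app:model}.

\section{Black-Box PIT for One $\Sigma\Pi^*$ Layer}\label{sec:layer}

For a tensor $w\in\FX^{\otimes k}$, let $\mu(w)\in\FX$ be the polynomial obtained by multiplying its factors in order. The main result of this section is stated in terms of flattenings. It applies in particular to any sum of $r$ products whose factors in each position have the same degree.

\begin{theorem}\label{thm:layer}
Suppose that $m\ne0$ in $\F$. For $j\in[k]$, let $V_j\subseteq\FX_{\delta_j}$ be a subspace with $\delta_j\ge1$ and $V_j\cap T_m=\{0\}$. Let $w\in V_1\otimes\cdots\otimes V_k$ be non-zero, and suppose that $\rank_I(w)\le r$ for every $I\subseteq[k]$. Then
\[
\mu(w)\notin T_{(2\lfloor\log_2r\rfloor+1)m}.
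\]
\end{theorem}

Fix $w$ as in the theorem, and fix $E$ and $\pi$ as in Lemma \ref{lem:model}.

\subsection{Step 1: Choosing a Minimal Set of Cuts}

Let $S=\{j_1<\cdots<j_t\}\subseteq[k-1]$, and put $j_0=0$ and $j_{t+1}=k$. The \emph{stretches} of $S$ are the intervals
\[
I_a=\{j_a+1,\ldots,j_{a+1}\},\qquad 0\le a\le t.
\]
Multiplying together the factors of $w$ within each stretch gives a tensor
\[
w_S\in\FX_{L_0}\otimes\cdots\otimes\FX_{L_t},\qquad L_a=\sum_{j\in I_a}\delta_j\ge1.
\]
Note that $\mu(w_S)=\mu(w)$. Put $z_S=\pi^{\otimes(t+1)}(w_S)\in E^{\otimes(t+1)}$.

Number the factors of $E^{\otimes(t+1)}$ from $0$ to $t$. For $1\le a\le t$, let $\mu_a$ be the linear map that multiplies factor $a-1$ by factor $a$.

\begin{lemma}\label{lem:minimal}
There is a set $S\subseteq[k-1]$ such that $z_S\ne0$ and $\mu_a(z_S)=0$ for all $1\le a\le|S|$.
\end{lemma}

\begin{proof}
The map $\pi$ is injective on each $V_j$, so $z_{[k-1]}=\pi^{\otimes k}(w)\ne0$. Choose $S$ minimal under inclusion with $z_S\ne0$. Since $\pi$ is a homomorphism, $\mu_a(z_S)=z_{S\setminus\{j_a\}}$, and this is zero by minimality.
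\end{proof}

\subsection{Step 2: Bounding the Number of Cuts}

For $z\in E^{\otimes(t+1)}$, let $\rho(z)$ be the rank of the flattening in which the even-numbered factors index the rows and the odd-numbered factors index the columns.

\begin{lemma}[Rank Doubling Lemma]\label{lem:doubling}
Let $E$ be an ordered monomial algebra and let $t\ge0$. Let $z\in E^{\otimes(t+1)}$ be non-zero, with $\mu_a(z)=0$ for every odd $a\le t$. Then $\rho(z)\ge2^{\lceil t/2\rceil}$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ the claim says that a non-zero matrix has rank at least $1$.

Let $t\ge1$, and expand the first two factors in the basis:
\[
z=\sum_{\alpha,\beta}e_\alpha\otimes e_\beta\otimes z_{\alpha,\beta},
\qquad z_{\alpha,\beta}\in E^{\otimes(t-1)}.
\]
The flattening of $z$ is a block matrix whose block $(\alpha,\beta)$ is the corresponding flattening of $z_{\alpha,\beta}$. For $t=1$ the blocks are scalars.

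We first claim that
\begin{equation}\label{eq:block}
z_{\alpha,\beta}\ne0\quad\Longrightarrow\quad\rho(z_{\alpha,\beta})\ge2^{\lceil t/2\rceil-1}.
\end{equation}
This is clear for $t=1$. For $t\ge2$, the maps $\mu_3,\mu_5,\ldots$ do not touch the first two factors, so they annihilate each $z_{\alpha,\beta}$. Renumbering the factors $2,\ldots,t$ as $0,\ldots,t-2$ preserves parity. The induction hypothesis for $t-2$ therefore gives \eqref{eq:block}.

Let $\theta$ be the largest value of $\alpha+\beta$ among the pairs with $z_{\alpha,\beta}\ne0$. The coefficient of $e_\theta$ in the first factor of $\mu_1(z)=0$ gives
\[
\sum_{\alpha+\beta=\theta}\kappa(\alpha,\beta)\,z_{\alpha,\beta}=0.
\]
All the scalars $\kappa(\alpha,\beta)$ are non-zero, so this sum has at least two non-zero terms. Call their indices $(\alpha,\beta)$ and $(\alpha',\beta')$. Since both pairs add up to $\theta$, we have $\alpha\ne\alpha'$ and $\beta\ne\beta'$. We may assume that $\alpha<\alpha'$.

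Then $\alpha'+\beta>\theta$, and so $z_{\alpha',\beta}=0$. The block rows $\alpha,\alpha'$ and the block columns $\beta,\beta'$ thus form the submatrix
\[
\begin{pmatrix}
z_{\alpha,\beta}&z_{\alpha,\beta'}\\
0&z_{\alpha',\beta'}
\end{pmatrix}.
\]
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. By \eqref{eq:block},
\[
\rho(z)\ge\rho(z_{\alpha,\beta})+\rho(z_{\alpha',\beta'})\ge2^{\lceil t/2\rceil}.\qedhere
\]
\end{proof}

\subsection{Step 3: Guessing the Cuts}

Let $\Xi^{(0)},\ldots,\Xi^{(t)}$ be tuples of generic $m\times m$ matrices in disjoint sets of indeterminates, and let $U_1,\ldots,U_t\in\M_m(\F)$. Our automaton has states $0,\ldots,t$. On reading $x_i$, it either stays in state $a$ and substitutes $\Xi_i^{(a)}$, or moves from state $a-1$ to state $a$ and substitutes $U_a\Xi_i^{(a)}$. Its transition matrices have dimension $(t+1)m$:
\begin{equation}\label{eq:automaton}
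\mathbf M_i=
\begin{pmatrix}
\Xi_i^{(0)}&U_1\Xi_i^{(1)}&&\\
&\Xi_i^{(1)}&\ddots&\\
&&\ddots&U_t\Xi_i^{(t)}\\
&&&\Xi_i^{(t)}
\end{pmatrix}.
\end{equation}

\begin{lemma}[Cut Guessing Lemma]\label{lem:guess}
Let $L_0,\ldots,L_t\ge1$ and let $y\in\FX_{L_0}\otimes\cdots\otimes\FX_{L_t}$. Suppose that $\gamma_m^{\otimes(t+1)}(y)\ne0$. Then the polynomial $\mu(y)$ is non-zero at $(\mathbf M_1,\ldots,\mathbf M_n)$ for some choice of $U_1,\ldots,U_t$. In particular, $\mu(y)\notin T_{(t+1)m}$.
\end{lemma}

The proof is in Appendix \ref{app:guess}. The lengths $L_a$ are used only in the analysis, so the automaton never has to count.

\subsection{Combining the Three Steps}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Take $S$ from Lemma \ref{lem:minimal}, and let $t=|S|$. Let $I=I_0\cup I_2\cup\cdots$ be the union of the even-numbered stretches. Multiplying within stretches and applying $\pi$ acts separately on the factors in $I$ and on the factors outside $I$. Hence $\rho(z_S)\le\rank_I(w)\le r$. Lemma \ref{lem:doubling} now gives $2^{\lceil t/2\rceil}\le r$, and so
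\[
t\le2\lfloor\log_2r\rfloor.
\]

The maps $\pi$ and $\gamma_m$ have the same kernel. By Section \ref{sec:tensors}, $z_S\ne0$ therefore implies $\gamma_m^{\otimes(t+1)}(w_S)\ne0$. Lemma \ref{lem:guess} shows that $\mu(w)=\mu(w_S)\notin T_{(t+1)m}$. The theorem follows because $T_{(2\lfloor\log_2r\rfloor+1)m}\subseteq T_{(t+1)m}$.
\end{proof}

\begin{remark}
For $m=1$, Theorem \ref{thm:layer} is optimal up to a constant factor over every field. The standard polynomial
\[
\St_{2N}=\sum_{\sigma\in S_{2N}}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2N)}
\]
lies in $T_N$ by \cite{AL50}. Grouping its terms by the set of variables in the positions $I$ shows that its flattening along $I$ has rank at most $\binom{2N}{|I|}\le4^N$.
\end{remark}

\section{Black-Box Randomized PIT for Small Depth $+$-Regular Circuits}

In this section $\F$ is an arbitrary field. Fix a $+$-regular circuit with layers $\mathcal L_1,\ldots,\mathcal L_{d^+}$. Let $s_j$ be the number of gates that feed $\mathcal L_j$, and let $\varphi_j$ be the largest fan-in in $\mathcal L_j$. Put
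\[
r_j=\min\{\,s_j,\ \varphi_j\varphi_{j+1}\cdots\varphi_{d^+}\}.
\]
Let $b_j=2\lfloor\log_2r_j\rfloor+1$ if this integer is non-zero in $\F$ or if $j=d^+$. Otherwise let $b_j=2\lfloor\log_2r_j\rfloor+2$. Two consecutive integers cannot both be zero in $\F$, so $b_j\ne0$ in $\F$ for all $j<d^+$.

\begin{theorem}\label{thm:refined}
If the circuit computes a non-zero polynomial $f$, then $f\notin T_N$ for $N=\prod_{j=2}^{d^+}b_j$.
\end{theorem}

\subsection{Induction on the Layers}

\begin{proof}
By Section \ref{sec:generic} we may assume that $\F$ is algebraically closed. Put $m_1=1$ and $m_j=m_{j-1}b_j$ for $j\ge2$. Then $m_j\ne0$ in $\F$ for $j<d^+$.

Let $G_j$ be the set of linear combinations of at most $r_j$ of the polynomials computed by the gates that feed $\mathcal L_j$. We prove by induction on $j$ that
\begin{equation}\label{eq:invariant}
G_j\cap T_{m_j}=\{0\}.
\end{equation}
Since $f\in G_{d^+}$, this proves the theorem.

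\begin{itemize}
\item {\bf Base Case.} The elements of $G_1$ are linear forms. A non-zero linear form does not lie in $T_1$.

\item {\bf Inductive Step.} Let $j\ge2$ and let $g\in G_j$ be non-zero. Only products lie between $\mathcal L_{j-1}$ and $\mathcal L_j$. Comparing syntactic degrees, each gate that feeds $\mathcal L_j$ computes a scalar multiple of a product of exactly $k=\ell_j/\ell_{j-1}$ polynomials computed in $\mathcal L_{j-1}$. Thus
\[
g=\sum_{i=1}^{r}\alpha_i\,Q_{i1}\cdots Q_{ik},\qquad r\le r_j,
\]
where each $Q_{ic}\in\FX_{\ell_{j-1}}$ is computed by a gate of $\mathcal L_{j-1}$.

For $c\in[k]$, let $V_c$ be the span of $Q_{1c},\ldots,Q_{rc}$. An element of $V_c$ is a linear combination of at most
\[
\min\{s_{j-1},\ \varphi_{j-1}r_j\}\le r_{j-1}
\]
polynomials computed by gates that feed $\mathcal L_{j-1}$. So $V_c\subseteq G_{j-1}$, and the induction hypothesis gives $V_c\cap T_{m_{j-1}}=\{0\}$.

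The tensor $w=\sum_i\alpha_i\,Q_{i1}\otimes\cdots\otimes Q_{ik}$ is non-zero, because $\mu(w)=g$. All its flattenings have rank at most $r_j$. Theorem \ref{thm:layer}, applied with $m=m_{j-1}$, gives
\[
g\notin T_{(2\lfloor\log_2r_j\rfloor+1)m_{j-1}}.
\]
Hence $g\notin T_{m_j}$, which proves \eqref{eq:invariant}.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
If every sum gate above the first layer has fan-in at most $\varphi$, then $r_j\le\varphi^{d^+}$ for $j\ge2$. In that case
\[
N\le(2d^+\log_2\varphi+2)^{d^+-1},
\]
however large the circuit is.
\end{remark}

\subsection{The Randomized Identity Test}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:lower}]
We have $r_j\le s$ and $d^+-1=(d-1)/2$. So the dimension in Theorem \ref{thm:refined} is at most the dimension $N$ in Theorem \ref{thm:main}, and $f\notin T_N$. For $d=3$ the only factor is $b_2\le2\lfloor\log_2s\rfloor+1$.

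Some entry of $\gamma_N(f)$ is therefore a non-zero commutative polynomial of degree at most $D$. By Lemma \ref{lem:pil}, it has a non-zero value over any field $\K\supseteq\F$ with more than $D$ elements. This proves Theorem \ref{thm:main}.

If a non-zero $f$ is an identity of $N'\times N'$ matrices over an infinite field, then $f\in T_{N'}$, and hence $N'<(2\log_2s+2)^{(d-1)/2}$. Solving for $s$ gives the corollary.
\end{proof}

The test is now as follows. Given $n$, $s$ and $d$, choose a set $H$ of at least $2^{s+1}$ elements in $\F$ or an extension of $\F$. Fill $n$ matrices of dimension $N$ with independent uniform elements of $H$. Query the black box once, and answer ``zero'' exactly when it returns the zero matrix.

The test is always right when $f=0$. Since $D\le2^s$, Lemma \ref{lem:pil} shows that it errs with probability at most $1/2$ when $f\ne0$. It uses $nN^2$ random field elements, which is $n(\log s)^{O(1)}$ at constant depth. For $d=O(\log s/\log\log s)$ we have $N=s^{O(1)}$, and the test runs in polynomial time.

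Theorem \ref{thm:limits} is proved in Appendix \ref{app:limits}.

\section{Discussion}

At every fixed depth, the matrix dimension needed to test $+$-regular circuits is polynomial in $\log s$, and we have determined it up to a polynomial. We have not determined the exponent beyond depth $3$. The natural optimal statement is that dimension $O_d(\log s)$ suffices. We could neither prove nor refute this, even at depth $5$. Our argument loses a factor of $O(\log s)$ at each layer because every stretch is given its own copy of the matrices for the layer below.

For the same reason, our bound is superpolynomial in $s$ when $d=\omega(\log s/\log\log s)$. A bound polynomial in both $d$ and $\log s$ is consistent with Theorem \ref{thm:limits}, and would give a polynomial-time randomized test for all non-commutative circuits. To see this, unfold a general circuit of size $s$ and take a non-zero homogeneous component. This gives a branching program of size $2^{O(s)}$. After padding the degree to a power of two, repeated halving turns the program into a $+$-regular circuit of size $2^{O(s)}$ and depth $O(s)$.

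Finally, we used regularity to ensure that all the products in a sum split at the same positions. It would be interesting to know whether a polylogarithmic bound that is independent of the degree also holds for the homogeneous circuits of \cite{LS26}.

\appendix

\section{Proof of Lemma \ref{lem:model} (Monomial Model Lemma)}\label{app:model}

\begin{proof}
Since $\F$ is algebraically closed and $m\ne0$ in $\F$, there is a primitive $m$-th root of unity $\omega\in\F$. Let $(\varepsilon_j)_{j\in\mathbb Z/m}$ be the standard basis of $\F^m$. Define matrices $A$ and $B$ by
\[
A\varepsilon_j=\omega^j\varepsilon_j,\qquad B\varepsilon_j=\varepsilon_{j-1}.
\]
Both are invertible, and $BA=\omega AB$. The matrix $A$ has distinct eigenvalues, so $I,A,\ldots,A^{m-1}$ span the diagonal matrices. Since $B$ is a cyclic shift, the matrices $A^aB^b$ with $0\le a,b<m$ span $\M_m(\F)$.

Take commuting indeterminates $\xi$, $\eta$ and $c_{i,a,b}$, for $i\in[n]$ and $0\le a,b<m$. Let $R$ be the polynomial ring in all of them. Put $u=\xi A$ and $v=\eta B$ in $\M_m(R)$. For a vector $\nu\in\mathbb N^{nm^2}$ and $a,b\in\mathbb N$, define
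\[
e_{(\nu,a,b)}=c^{\nu}u^av^b=c^{\nu}\xi^a\eta^b\,A^aB^b .
\]
These are non-zero constant matrices multiplied by distinct monomials, so they are linearly independent over $\F$. They satisfy
\[
e_{(\nu,a,b)}\,e_{(\nu',a',b')}=\omega^{ba'}\,e_{(\nu+\nu',\,a+a',\,b+b')}.
\]
Their span $E$ is therefore an ordered monomial algebra.

Define $\pi$ by
\[
\pi(x_i)=\sum_{0\le a,b<m}c_{i,a,b}\,u^av^b\in E.
\]
If $f\in T_m$, then $f$ vanishes on $\M_m(R)$, so $\pi(f)=0$.

Conversely, suppose that $\pi(f)=0$. Set $\xi=\eta=1$ and give the $c_{i,a,b}$ arbitrary values in $\F$. Every $n$-tuple of matrices in $\M_m(\F)$ arises from $(\pi(x_1),\ldots,\pi(x_n))$ in this way. Hence $f$ vanishes on $\M_m(\F)$. As $\F$ is infinite, $f\in T_m$.
\end{proof}

\section{Proof of Lemma \ref{lem:guess} (Cut Guessing Lemma)}\label{app:guess}

\begin{proof}
Let $\sigma$ be a word. By \eqref{eq:automaton}, block $(0,t)$ of $\sigma(\mathbf M)$ is a sum over the runs of the automaton from state $0$ to state $t$. A run corresponds to a factorization $\sigma=\sigma_0\sigma_1\cdots\sigma_t$ in which $\sigma_1,\ldots,\sigma_t$ are non-empty. Here the first letter of $\sigma_a$ is the one on which the run enters state $a$. This run contributes
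\[
\sigma_0(\Xi^{(0)})\,U_1\,\sigma_1(\Xi^{(1)})\,U_2\cdots U_t\,\sigma_t(\Xi^{(t)}),
\]
which is homogeneous of degree $|\sigma_a|$ in the entries of $\Xi^{(a)}$ for each $a$. So for a word of length $L_0+\cdots+L_t$, the component of multidegree $(L_0,\ldots,L_t)$ comes from just one run, the one with $|\sigma_a|=L_a$ for all $a$.

Write $y=\sum_iP_{i0}\otimes\cdots\otimes P_{it}$ with $P_{ia}\in\FX_{L_a}$. By linearity, the component of multidegree $(L_0,\ldots,L_t)$ in block $(0,t)$ of $\mu(y)(\mathbf M)$ is
\begin{equation}\label{eq:component}
\sum_iP_{i0}(\Xi^{(0)})\,U_1\,P_{i1}(\Xi^{(1)})\,U_2\cdots U_t\,P_{it}(\Xi^{(t)}).
\end{equation}

Now identify
\[
\M_m(\F[\Xi])^{\otimes(t+1)}\cong\M_m(\F)^{\otimes(t+1)}\otimes\F[\Xi^{(0)},\ldots,\Xi^{(t)}].
\]
In the basis of matrix units, the coordinates of $\gamma_m^{\otimes(t+1)}(y)$ are the polynomials
\begin{equation}\label{eq:coordinate}
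\sum_i\ \prod_{a=0}^{t}P_{ia}(\Xi^{(a)})[p_a,q_a],\qquad p_a,q_a\in[m].
\end{equation}
By hypothesis, one of these is non-zero. Fix its indices $p_a$ and $q_a$, and let $U_a$ be the matrix with a $1$ in position $(q_{a-1},p_a)$ and zeros elsewhere. Then entry $(p_0,q_t)$ of \eqref{eq:component} equals \eqref{eq:coordinate}.

Hence $\mu(y)(\mathbf M)\ne0$. The $\mathbf M_i$ are matrices of dimension $(t+1)m$ over a commutative ring, so $\mu(y)\notin T_{(t+1)m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:limits} (Small Circuits for Matrix Identities)}\label{app:limits}

\subsection{Part (a): Depth 3}

The Amitsur--Levitzki theorem \cite{AL50} states that $\St_{2N}$ vanishes on $\M_N(\F)$ for every field $\F$. Its defining sum is a $\Sigma\Pi^*\Sigma$ circuit of size $O(N\cdot(2N)!)=2^{O(N\log N)}$.

In characteristic $2$ the signs disappear, and Ryser's inclusion--exclusion formula \cite{Rys63} gives
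\[
\St_{2N}=\sum_{\emptyset\ne J\subseteq[2N]}\Bigl(\sum_{i\in J}x_i\Bigr)^{2N}.
\]
Indeed, a word of length $2N$ that uses exactly $h$ distinct variables occurs $2^{2N-h}$ times on the right. This number is odd only when $h=2N$. The right side is a $\Sigma\Pi^*\Sigma$ circuit of size $O(N4^N)$.

\subsection{Part (b): Polynomial Size}

Let $n=N^2+1$. The first layer computes $g_{1,i}=x_i$ for $i\in[n]$. For $1\le j<n$, layer $j+1$ computes
\[
g_{j+1,i}=g_{j,j}\,g_{j,i}-g_{j,i}\,g_{j,j},\qquad j<i\le n.
\]
The output is $g_{n,n}$. Layer $j$ has syntactic degree $2^{j-1}$. The circuit is $+$-regular, with depth $2n-1=2N^2+1$ and size $O(n^2)=O(N^4)$.

We first show that the output is non-zero. We claim that $g_{j,j},\ldots,g_{j,n}$ are linearly independent for each $j$. This holds for $j=1$. Multiplication $\FX_\ell\otimes\FX_\ell\to\FX_{2\ell}$ is an isomorphism. So if the claim holds for $j$, then the products $g_{j,i}\,g_{j,i'}$ are linearly independent, and hence so are the commutators $g_{j+1,i}$. In particular $g_{n,n}\ne0$.

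Now substitute matrices from $\M_N(\F)$ for the variables. Let $W_j$ be the span of the values of $g_{j,j},\ldots,g_{j,n}$, and let $C\in W_j$ be the value of $g_{j,j}$. Then $W_{j+1}$ is the image of $W_j$ under the linear map $Z\mapsto CZ-ZC$. If $C=0$, this image is zero. Otherwise $C$ is a non-zero element of the kernel. In both cases
\[
\dim W_{j+1}\le\max\{0,\ \dim W_j-1\}.
\]
Since $\dim W_1\le N^2$, we get $W_n=0$. Thus $g_{n,n}$ vanishes on $\M_N(\F)$.

\subsection{Part (c): Small Fields}

Let $e=|\mathrm{GL}_N(\F_q)|<q^{N^2}$. Every $C\in\M_N(\F_q)$ is similar to the direct sum of a nilpotent matrix and an invertible matrix. The $N$-th power of the first is zero, and the order of the second divides $e$. Hence $C^{N+e}=C^N$.

The non-zero polynomial
\[
x_1^{N+e}\,x_2\,x_1^{N}-x_1^{N}\,x_2\,x_1^{N+e}
\]
therefore vanishes on $\M_N(\F_q)$. By repeated squaring, it has a $\Sigma\Pi^*\Sigma$ circuit of size $O(\log(N+e))=O(N^2\log q)$. \qed

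\end{document}
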